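\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title[A short proof of Isaev's theorem]
{A short proof of Isaev's theorem on the CR-curvature of
Levi degenerate tube hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isaev proved that, for a 2-nondegenerate tube hypersurface in $\C^3$ of
constant Levi rank 1, one of the two zero CR-curvature equations (the Monge
equation) implies the other. His proof parametrizes the solutions of the
Monge--Amp\`ere equation and then solves an overdetermined system of four
nonlinear ordinary differential equations. We give a self-contained proof of
less than a page. It uses two commuting vector fields and the Leibniz rule,
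and involves no integration and no elimination.
\end{abstract}

\maketitle

\section{The theorem}

Let $\rho(t_1,t_2)$ be a $C^\infty$ function on an open subset of $\R^2$.
Subscripts $1,2$ on functions denote partial derivatives. Assume that
\begin{equation}\label{MA}
\rho_{11}\rho_{22}-\rho_{12}^2=0,\qquad \rho_{11}>0,
\end{equation}
and put $S=(\rho_{12}/\rho_{11})_1$.

\begin{theorem}[Isaev {\cite[Theorems 1.1 and 2.1]{Is}}]\label{main}
Suppose that $\rho$ satisfies \eqref{MA} and the Monge equation in the first
variable,
\begin{equation}\label{Monge}
9\rho_{11}^2\rho_{11111}-45\rho_{11}\rho_{111}\rho_{1111}+40\rho_{111}^3=0.
\end{equation}
Then $S_1\equiv0$. If $S$ vanishes nowhere, then also
\begin{equation}\label{E}
\begin{aligned}
&2\sqrt{\rho_{11}}\left[
\rho_{12}\left(\frac{S_1}{\sqrt{\rho_{11}}\,S}\right)_{\!1}
-\rho_{11}\left(\frac{S_1}{\sqrt{\rho_{11}}\,S}\right)_{\!2}\right]\\
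&\quad-2\sqrt{\rho_{11}}\left[
\rho_{12}\left(\frac{\rho_{111}}{\rho_{11}^{3/2}}\right)_{\!1}
-\rho_{11}\left(\frac{\rho_{111}}{\rho_{11}^{3/2}}\right)_{\!2}\right]
-11S_1\rho_{11}-S\rho_{111}=0.
\end{aligned}
\end{equation}
\end{theorem}

The CR-geometric meaning is as follows (see \cite{IsA} and
\cite[Section 2]{Is}). A tube hypersurface in $\C^3$ of constant Levi rank 1
is locally affinely equivalent to
\[
\Gamma_\rho=\{z_3+\bar z_3=\rho(z_1+\bar z_1,\,z_2+\bar z_2)\}
\]
with $\rho$ as in \eqref{MA}. It is 2-nondegenerate exactly when $S$ vanishes
nowhere. In that case it carries the curvature form of Isaev and Zaitsev
\cite{IZ}, and \eqref{Monge} and \eqref{E} are the curvature conditions
denoted in \cite{Is} by $\mathbf\Theta^2_{10}=0$ and
$\Theta^2_{21}|_\gamma=0$. Thus Theorem~\ref{main} says that
\[
\mathbf\Theta^2_{10}=0\quad\Longrightarrow\quad\Theta^2_{21}|_\gamma=0.
\]

\subsection*{Previous work}
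The only earlier proof that I know is the one in \cite{Is}. It passes to the
coordinates $(v,w)=(\rho_1,t_2)$ and writes the general solution of
\eqref{MA} in terms of two functions $p(v)$, $q(v)$. After the
$t_1$-derivatives of $\rho$ up to order five are expressed through $p$ and
$q$, equation \eqref{Monge} splits into four nonlinear ordinary differential
equations. Two of them are integrated, giving $p''=\pm P^{-3/2}$ and
$q'=Q^{-3/2}$ with polynomials $P,Q$ of degree at most 2. Substitution into
the other two gives two identities of eight terms each, whose difference is
$8(PQ'-P'Q)^3=0$. This yields $S_1=0$. A further substitution identifies that
condition with \eqref{E}.

Isaev later derived the curvature equations more quickly from Pocchiola's
invariants \cite{IsP}, but for the implication above he refers back to
\cite{Is}. Merker \cite{Me} gave a short proof, without integration, of the
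theorem of \cite{IsA} that CR-flat tubes of this class are affinely rigid. The
hypothesis of that theorem includes both curvature conditions. Similarly, in
Chen and Merker's study of parabolic surfaces \cite{CM}, the Monge expression
gives an invariant on the branch where $S_1=0$ is already assumed.

\subsection*{What is new}
The theorem is Isaev's, and the contribution of this note is the proof. We
write the Monge equation as $X^3f=0$, where $f=\rho_{11}^{2/3}$ and the vector
field $X$ commutes with differentiation along the rulings of the graph of
$\rho$. Differentiating along the rulings shows that $X^3$ also annihilates
$Sf$, $S^2f$ and $S^3f$, and this forces $XS=0$. This observation replaces the
parametrization by $p$ and $q$, the four differential equations, their
integration and the final elimination. Section~\ref{proof} contains every
computation and quotes no result. Section~\ref{cone}, which is not needed for
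the theorem, obtains Isaev's corollary on the light cone from the same vector
fields.

The ingredients have classical origins. Our fields $X,Y$ are the coordinate
fields $\partial_v,\partial_w$ of the Legendre coordinates used by Isaev, and
the formula for $\partial_w$ appears in \cite[Section 3]{IsP}. The equation
$X^3f=0$ is Halphen's form $((y'')^{-2/3})'''=0$ of the Monge equation, also
used in \cite{Is}, written for the Legendre transform of $\rho$ in $t_1$. Its
equivalence with \eqref{Monge} reflects the fact that the dual of a conic is a
conic.

\section{Proof of Theorem \ref{main}}\label{proof}

Put $u=\rho_{11}$ and $a=\rho_{12}/\rho_{11}$, so that $S=a_1$, and let
\[
X=u^{-1}\partial_1,\qquad Y=\partial_2-a\,\partial_1 .
\]

\subsection*{Step 1: three identities}
We claim that
\begin{equation}\label{rules}
Yu=Su,\qquad YS=S^2,\qquad [X,Y]=0 .
\end{equation}
We have $\rho_{12}=au$ and, by \eqref{MA}, $\rho_{22}=a^2u$. Equality of mixed
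partial derivatives gives $u_2=(au)_1$ and $(au)_2=(a^2u)_1$. The first
equation is $Yu=Su$. Subtracting $a$ times the first from the second gives
$a_2=aa_1$, and the $t_1$-derivative of this is $YS=S^2$. Finally,
$[X,Y]=-\bigl(Xa+Y(u^{-1})\bigr)\partial_1=-(S/u-S/u)\,\partial_1=0$.

\subsection*{Step 2: $S_1=0$}
Let $f=u^{2/3}$. Then
\begin{align*}
Xf&=\tfrac23\,u^{-4/3}u_1,\\
X^2f&=\tfrac29\,u^{-10/3}\,(3uu_{11}-4u_1^2),\\
X^3f&=\tfrac2{27}\,u^{-16/3}\,(9u^2u_{111}-45uu_1u_{11}+40u_1^3),
\end{align*}
so \eqref{Monge} says that $f\in\ker X^3$. By \eqref{rules}, $Y$ maps the real
vector space $\ker X^3$ into itself, and
\[
Y(S^kf)=\bigl(k+\tfrac23\bigr)S^{k+1}f\qquad(k=0,1,2,\dots).
\]
Hence $f$, $Sf$, $S^2f$, $S^3f$ all lie in $\ker X^3$, and so does $(S-c)^3f$
for every constant $c$.

Fix a point $x$ and take $c=S(x)$. In the Leibniz expansion of
$X^3\bigl((S-c)^3f\bigr)$, a term vanishes at $x$ unless each of the three
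factors $S-c$ is differentiated. Therefore
\[
0=X^3\bigl((S-c)^3f\bigr)(x)=6\,(XS)(x)^3\,f(x).
\]
Since $f>0$ and $x$ is arbitrary, $S_1=u\,XS\equiv0$.

\subsection*{Step 3: equation \eqref{E}}
Let $S$ vanish nowhere, so that \eqref{E} makes sense. The terms containing
$S_1$ are zero. Since $\rho_{12}\partial_1-\rho_{11}\partial_2=-uY$ and
$\rho_{111}/\rho_{11}^{3/2}=2X\sqrt u$, the remaining terms add up to
\[
4u^{3/2}\,YX\sqrt u-2u^{3/2}S\,X\sqrt u
=2u^{3/2}\,X\bigl(2Y\sqrt u-S\sqrt u\bigr),
\]
where we used $[X,Y]=0$ and $XS=0$. This is zero because $Yu=Su$. \qed

\begin{remark}
The particular coefficients of the Monge equation play little role. Step 2,
with $(S-c)^n$ in place of $(S-c)^3$, shows that a solution of \eqref{MA} has
$S_1\equiv0$ whenever $X^n(u^\alpha)=0$ for some integer $n\ge1$ and some real
$\alpha\notin\{0,-1,\dots,1-n\}$. The Monge equation is the case $n=3$,
$\alpha=2/3$.
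\end{remark}

\section{The light cone}\label{cone}

In \cite{Is} the following corollary is deduced from Theorem~\ref{main} and
the explicit solution of the curvature equations in \cite{IsA}. We derive it
directly, by the classical device of locating the singular point on each
ruling of a developable surface. We use Monge's theorem (see \cite{La}): if
$y(t)$ is smooth on an interval, $y''\neq0$, and
$9(y'')^2y^{(5)}-45y''y'''y^{(4)}+40(y''')^3=0$, then the graph of $y$ is an
arc of a nondegenerate conic.

\begin{corollary}[{\cite[Corollary 1.2]{Is}}]
Suppose that $\rho$ satisfies \eqref{MA}, \eqref{Monge} and $S\ne0$ near the
origin. Then, after the domain of $\rho$ is shrunk, $\Gamma_\rho$ is affinely
equivalent to an open subset of the tube $M_0$ over the future light cone
$\{x_1^2+x_2^2=x_3^2,\ x_3>0\}$.
\end{corollary}

Since $M_0$ is CR-flat \cite{IZ}, the whole CR-curvature of $\Gamma_\rho$ then
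vanishes.

\begin{proof}
Up to a dilation, the base of $\Gamma_\rho$ is the surface
$r=(t_1,t_2,\rho)$. Put
\[
e=Yr=(-a,\ 1,\ \rho_2-a\rho_1).
\]
Then $\partial_1e=-S\,\partial_1r$. Also $Ye=0$, because
$Ya=Y\rho_1=Y\rho_2=0$. As $S_1=0$ and $YS=S^2$, both $\partial_1$ and $Y$
annihilate
\[
O=r+e/S.
\]
So $O$ is a fixed point of $\R^3$. It lies off the surface, since $e\ne0$, and
off the plane $t_2=0$, since its second coordinate is $1/S(0)$.

Because $Ye=0$, the map $r$ sends each integral curve of $Y$ into a straight
line with direction $e$, and this line passes through $O$. Near the origin,
each such integral curve meets $t_2=0$. Hence the surface lies locally in the
cone with vertex $O$ over the plane curve $r(t_1,0)$. By Monge's theorem that
curve is an arc of a nondegenerate conic. With $O$ as origin, the cone over
this conic lies in the null set of a nondegenerate indefinite quadratic form
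on $\R^3$. A linear map takes that set to $\{x_1^2+x_2^2=x_3^2\}$. A small
connected piece of our surface avoids the vertex, so it is mapped onto an open
subset of one nappe, which we may take to be $x_3>0$.
\end{proof}

\end{document}
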